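# Thin Languages and the Effective Characterization of XML-Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berstel and Boasson proved that, among the languages with given regular surfaces, the only XML-language is the largest one. For context-free languages they made this characterization effective when the surfaces are finite. We determine all families of surfaces for which it is effective. The answer rests on a decidable property of context-free sets of documents, which we call thinness. One can decide whether a thin context-free language is an XML-language, and whether it is balanced. Equality of a context-free language with a fixed balanced language $K$ is decidable if and only if $K$ is thin. This carries Hopcroft's dichotomy for regular word languages over to all regular languages of unranked trees.

**Résumé.** Nous déterminons les familles de surfaces pour lesquelles la caractérisation des langages XML due à Berstel et Boasson est effective sur les langages algébriques. L'égalité avec un langage équilibré fixé est décidable si et seulement si ce langage est mince.

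## 1. Introduction

A document type definition prescribes, for each tag $a$, the sequences of tags that may appear directly below $a$. This regular set is the *surface* of $a$. Let $\mathcal S$ be a family of regular surfaces, and let $\mathcal L(\mathcal S)$ be the class of languages having exactly these surfaces and a given root tag. The first characterization theorem of Berstel and Boasson [2, Theorem 4.2] says that a member of $\mathcal L(\mathcal S)$ is an XML-language precisely when it is the largest member. Can this be tested when the language is given by a context-free grammar? They showed that it can if all surfaces are finite [2, Corollary 6.2]. They also showed that being an XML-language is undecidable in general, since one cannot tell whether the surfaces are regular.

There is a second obstacle, which remains when the surfaces are known. Suppose that a section consists *either* of paragraphs *or* of one subsection. Then the test is possible, although a surface is infinite. Suppose instead that a section consists of paragraphs *followed by* at most one subsection. Then no test is possible.

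This paper has three main results.

- Theorem 7.1 gives an explicit and decidable condition on $\mathcal S$ that is necessary and sufficient for the characterization to be effective on the context-free members of $\mathcal L(\mathcal S)$. It also gives the exact condition when the input is not promised to have surfaces $\mathcal S$.
- Theorems 4.1 and 5.1 make the positive side uniform. One can decide whether a context-free set of documents is *thin* and, if it is, whether it is an XML-language. Languages with finite surfaces are thin, and so are bounded context-free sets of documents.
- Theorem 6.1 treats all balanced languages of documents, that is, all regular sets of unranked trees. For a fixed such $K$, the problem "$L(G)=K$?" is decidable exactly when $K$ is thin.

Hopcroft [9] solved the last problem for regular word languages, where the criterion is boundedness. He also observed that this criterion fails for nonregular languages.

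Section 2 fixes the notation and lists the results we quote. Thin languages are introduced in Section 3 and characterized in Section 4. Section 5 contains the algorithms and Section 6 the matching undecidability results. Section 7 translates both into conditions on surfaces. A historical note ends the paper.

## 2. Notation

Let $A$ be a finite set of opening tags, $\bar A$ the set of closing tags, and $T=A\cup\bar A$. A *document* is a word of the set $D$ of Dyck primes over $T$. An *$a$-element* of a document is an occurrence of a factor in $D$ beginning with $a$. It has the form $au_1\cdots u_n\bar a$ with $u_i\in D$. The $u_i$ are its *children*, and their first letters spell its *trace*. The surface of $a$ in $L\subset D$ is the set of traces of $a$-elements in words of $L$.

Let $\mathcal S=(S_a)_{a\in A}$ be a family of regular subsets of $A^*$, and fix a root tag. The *standard language* of $\mathcal S$ consists of the documents with this root in which every $a$-element has its trace in $S_a$. The *XML-languages* are the standard languages. Each member of $\mathcal L(\mathcal S)$ is contained in the standard language of $\mathcal S$, and is an XML-language if and only if it equals it [2, Theorem 4.2].

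The *weight* of a word is $\|w\|=|w|_A-|w|_{\bar A}$. Its *height* is the largest weight of a prefix. Its *width* is the largest $n$ such that it has a factor in $D^n$. Its *reduced form* is obtained by deleting factors $a\bar a$ as long as possible. Its *mirror* is obtained by reversing it and exchanging each $a$ with $\bar a$.

We sometimes add *neutral* letters of weight zero. A word is *well-formed* if erasing the neutral letters leaves a word of $D^*$.

A *visibly pushdown automaton* is a nondeterministic pushdown automaton without $\varepsilon$-moves. It pushes one symbol on an opening tag and pops one on a closing tag, and it never inspects or changes the stack otherwise. A language is *balanced* if it is the set of well-formed words accepted by such an automaton. XML-languages, the set $D$, and regular sets of well-formed words are balanced.

Balanced languages are effectively context-free. They are effectively closed under union, intersection, difference and mirror, and under substitution of regular sets of well-formed words for neutral letters. The well-formed words fall into finitely many syntactic classes of any balanced language. For these standard facts see [1, 3].

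Grammars are reduced, and in Chomsky normal form unless we construct them otherwise. We write $L(X)$ for the language generated by a variable $X$. A *pair* at $X$ is a pair of terminal words $(g,d)$ with $X\Rightarrow^+gXd$. If the grammar generates only well-formed words, pumping gives $\|g\|=-\|d\|\ge0$. Following [2], the pair is *flat* if $\|g\|=0$ and *lifting* otherwise. A variable is *flat* if it has a flat pair.

We use the following published results.

**(F1)** It is decidable whether a context-free language is contained in $D$. A reduced grammar that generates a subset of $D$ and has no flat pair generates a language of bounded width [2, Corollary 5.2 and Lemma 6.5].

**(F2)** A context-free subset of $D$ of bounded width is balanced, and an automaton for it can be computed. This is Knuth's theorem [10], extended to several kinds of parentheses in [3].

**(F3)** The commutative image of a context-free language is effectively semilinear (Parikh's theorem). Inclusion of semilinear sets is decidable [6]. It is decidable whether a semilinear subset of $\mathbb N^N$ is *recognizable*, that is, a finite union of products of ultimately periodic sets [7]. If it is, such an expression can be found by enumeration.

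**(F4)** A language is *bounded* if it is contained in some $w_1^*\cdots w_k^*$. A bounded regular language is a finite union of sets $y_0t_1^*y_1\cdots t_k^*y_k$. An unbounded regular language contains a set $y\{t_1,t_2\}^*y'$ with $t_1\ne t_2$ and $|t_1|=|t_2|$ [6, 7].

## 3. Elementary Results

The first lemma is a variant of the triple construction. The inclusion test that it yields is due to Minamide and Tozawa [12].

**Lemma 3.1.** *If $L$ is a context-free set of well-formed words and $B$ is balanced, then $L\cap B$ is effectively context-free. Hence it is decidable whether $L\subset B$.*

*Proof.* We may assume $\varepsilon\notin L$. For each variable $X$ of a grammar for $L$, choose a sentential form $xXy$ with $x,y$ terminal. Let $c$ bound all the lengths $|xy|$. The words of $L(X)$ all have the same weight, which is at most $c$, and their prefixes have weight at least $-c$.

For configurations $\kappa,\kappa'$ of an automaton for $B$, let $L(\kappa,X,\kappa')$ be the set of words of $L(X)$ that can lead from $\kappa$ to $\kappa'$. Such a word touches only the top $c$ stack symbols of $\kappa$. By deleting the others from both configurations, we need only consider finitely many triples, with stack heights at most $c$ and $2c$.

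The set $L(\kappa,X,\kappa')$ is the union of some single letters and of the products $L(\kappa,Y,\kappa'')L(\kappa'',Y',\kappa')$ for the productions $X\to YY'$. This union is finite, since the height of $\kappa''$ is determined by $\kappa$ and $Y$. These equations have a unique solution in sets of nonempty words, so they give a grammar for $L\cap B$. To decide inclusion, apply this to the well-formed words outside $B$ and test for emptiness. ∎

**Lemma 3.2.** *Let $r\in T^+$ have weight zero, and suppose that $r^2$ is a factor of a document. Then $r=r'r''$ with $u=r''r'\in D^+$. Thus $r^i=r'u^{i-1}r''$ for $i\ge1$.*

*Proof.* Let $r'$ be a prefix of $r$ of least weight. Then $u$ has weight zero and no prefix of negative weight. Since it is a factor of a document, it lies in $D^+$. ∎

The following decomposition will be used twice. The *component* of a variable $X$ is the set of variables $Y$ such that $X$ and $Y$ are accessible from each other. An *exit* is a production $Y\to\alpha$ where $Y$ is in the component and $\alpha$ contains no variable of the component. By choosing in a derivation tree a deepest node labelled in the component, we get
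$$L(X)=\bigcup_{\text{exits }Y\to\alpha}\{gwd\mid X\Rightarrow^*gYd,\ \alpha\Rightarrow^*w\}.\tag{1}$$
For each $Y$ in the component we fix a derivation $Y\Rightarrow^*g'Xd'$ with $g',d'$ terminal. Then, for $g,d$ as in (1), either $(gg',d'd)$ is a pair at $X$ or both of its words are empty.

We now come to the central definition. A language $L\subset T^*$ is **thin** if there is an integer $N\ge1$ such that every word of $L$ can be written as
$$x_0u_1^{n_1}x_1\cdots u_N^{n_N}x_N,\qquad u_i\in D^*,\quad |u_i|\le N,\quad n_i\ge0,\tag{2}$$
where each $x_i$ has width at most $N$. The factors $u_i^{n_i}$ are the *runs*.

The width of a product of two words exceeds the sum of their widths by at most one. So $x_0\cdots x_N$ has width at most $W=N^2+2N$. Since runs may be empty, thin languages are closed under finite union and product. Subsets of thin languages are thin.

**Example 3.3.** The standard language with root $r$ and surfaces $S_r=b^*ab^*$, $S_a=\{aa,\varepsilon\}$, $S_b=\{\varepsilon\}$ is thin. Its documents consist of an arbitrary full binary tree between two runs. It has an infinite surface, and it is neither bounded nor regular.

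**Lemma 3.4.** *A thin language $L\subset D$ has the following properties.*

**(T1)** *For each $h$, the number of words of $L$ of height at most $h$ and length at most $n$ is bounded by a polynomial in $n$.*

**(T2)** *There is an $m$ such that no word of $L$ has more than $m$ elements with more than $m$ children.*

*Proof.* In (2), the word $t=x_0\cdots x_N$ is well-formed and has width at most $W$. Only finitely many such words have height at most $h$. A word of $L$ is determined by $t$, the places of the runs, the $u_i$ and the $n_i$. This gives (T1).

An element inside a copy of $u_i$ has fewer than $N$ children. Any other element comes from an element of $t$. It has at most $W$ children unless one of the $N$ runs is inserted directly below it. So (T2) holds with $m=W$. ∎

## 4. A Characterization of Thin Languages

Let $G$ be a grammar generating $L\subset D$. We consider two conditions.

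**(G1)** At each variable, the left words of the flat pairs commute with one another, and so do the right words.

**(G2)** No flat variable occurs in a derivation $X\Rightarrow^+gXd$ of a lifting pair. This includes $X$ itself.

When one of these fails, the language can store sequences of integers. A *register* in $L$ consists of a word $x$, a regular prefix code $\Gamma\subset T^+$ whose words all have the same reduced form, integers $\lambda\ge0$ and $\mu\ge1$, and a word $w(i_1,\dots,i_n)\in L$ for each finite sequence of positive integers, such that:

**(R1)** The word $w(i_1,\dots,i_n)$ has a prefix $xc_1\cdots c_n$ with $c_j\in\Gamma$ and $|c_j|=\lambda+\mu i_j$.

**(R2)** For every balanced language $B$ there is a $p\ge1$ such that changing one index from $p+1$ to $2p+1$ does not affect membership of $w(i_1,\dots,i_n)$ in $B$.

**Theorem 4.1.** *The following conditions are equivalent, and they are decidable from $G$.*

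1. *$L$ is thin.*
2. *$L$ satisfies (T1) and (T2).*
3. *$G$ satisfies (G1) and (G2).*

*If they fail, then $L$ or its mirror has a register.*

The proof uses three lemmas.

**Lemma 4.2.** *If (G1) and (G2) hold, then $L$ is thin.*

*Proof.* We show that each $L(X)$ is thin, by induction on the order of the components. In (1), the language generated by $\alpha$ is thin by induction. It remains to show that the words $g$, and the words $d$, form thin sets.

Suppose that $X$ is flat. By (G2), all pairs at $X$ are flat. By (G1), their left words are powers of a single word $r$, which is empty or satisfies the hypotheses of Lemma 3.2. Each $g$ is a prefix of a power of $r$, so it consists of one run between two words of bounded length. The same argument applies to $d$.

Suppose that $X$ is not flat. Each pair $(gg',d'd)$ is then lifting, so its derivation uses no flat variable. Choose $z\in L(X)$ and a sentential form $xXy$ with $x,y$ terminal. Delete from $G$ all productions involving flat variables, add $X\to z$ and a new axiom $S'\to xXy$, and reduce.

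The resulting grammar generates a subset of $L$ containing all the words $xgg'zd'dy$. It has no flat pair, since each of its pairs is a pair of $G$ at a variable that is not flat. By (F1), the words $g$ and $d$ have bounded width. ∎

In the next two proofs, $xXy$ is a fixed sentential form with $x,y$ terminal, and $z$ is a fixed word of $L(X)$. To *apply* pairs $(g_1,d_1),\dots,(g_n,d_n)$ at $X$ is to form the word $xg_1\cdots g_nzd_n\cdots d_1y$ of $L$. Note that (T1) and (T2) are invariant under mirror.

**Lemma 4.3.** *If (G1) fails, then (T1) fails, and $L$ or its mirror has a register.*

*Proof.* Up to mirror, there are flat pairs $(g_1,d_1)$ and $(g_2,d_2)$ at some $X$ with $g_1g_2\ne g_2g_1$. Replacing them by their two compositions, we may assume $g_1\ne g_2$ and $|g_1|=|g_2|$. Applying $n$ of these pairs in all possible ways gives $2^n$ distinct words of length $O(n)$ and of bounded height. So (T1) fails.

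Let $w(i_1,\dots,i_n)$ be obtained by applying the pairs $(g_1^{i_j}g_2,\ d_2d_1^{i_j})$ for $j=1,\dots,n$. The set $\Gamma=g_1^+g_2$ is a regular prefix code, and by Lemma 3.2 its words have the same reduced form. Condition (R1) is clear.

By the same lemma, the word depends on an index $i$ only through two factors $u^{i-1}$ and $v^{i-1}$, with fixed $u,v\in D^*$. Given a balanced $B$, choose $p$ such that $u^p,v^p$ are syntactically equivalent to $u^{2p},v^{2p}$ respectively. This gives (R2). ∎

**Lemma 4.4.** *If (G2) fails, then (T2) fails, and $L$ or its mirror has a register.*

*Proof.* Take the derivation tree of a lifting pair at $X$ with a node labelled by a flat variable. Insert at this node $i+1$ copies of a fixed flat pair, where $i\ge1$. This gives a lifting pair $(g(i),d(i))$ at $X$. By Lemma 3.2, it depends on $i$ only through two factors $u^i$ and $v^i$, where $u,v\in D^*$ are not both empty. Each of these factors lies in $g(i)$ or in $d(i)$. Up to mirror, we may assume
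$$g(i)=p_0u_1^ip_1u_2^ip_2,\qquad u_1\in D^+,\quad u_2\in D^*.$$

Apply the pair $(g(i),d(i))$ $n$ times, with $i\ge2$. The $n$ copies of $u_1^i$ start at different depths. So there are $n$ distinct elements with at least $i$ children, and (T2) fails.

Put $g(i,j)=p_0u_1^ip_1u_2^jp_2$ for $i,j\ge1$. All these words have the same reduced form, the same weight $\omega>0$ and the same height $h\ge\omega$. Write $g(1)=\alpha\beta$, where $\alpha$ is the shortest prefix of weight $h$, and set
$$\Gamma=\{\beta\,g(i,j)\,\alpha\mid i,j\ge1\}.$$
This set is regular, and its words have the same reduced form and weight $2\omega$.

Consider a proper prefix of a word of $\Gamma$. If it ends in $\beta$, its weight is at most $0$. If it ends in $g(i,j)$, its weight is at most $(\omega-h)+h=\omega$. If it ends in $\alpha$, its weight is at most $(2\omega-h)+(h-1)$. In each case the weight is less than $2\omega$, so $\Gamma$ is a prefix code.

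Let $w(i_1,\dots,i_n)$ be obtained by applying the pairs with indices $1,i_1,1,i_2,1,\dots,1,i_n,1$. It begins with
$$x\alpha\cdot\beta g(i_1)\alpha\cdots\beta g(i_n)\alpha.$$
So (R1) holds with initial word $x\alpha$ and $\mu=|u_1u_2|$. Condition (R2) follows as in Lemma 4.3. ∎

*Proof of Theorem 4.1.* Lemmas 3.4 and 4.2–4.4 give everything except decidability.

For each production $X\to YY'$, draw an edge from $X$ to $Y$ of weight $0$, and an edge from $X$ to $Y'$ whose weight is that of the words of $L(Y)$. The weights $\|g\|$ of the pairs at $X$ are the weights of the nonempty closed paths at $X$. None is negative, so a shortest path computation finds the flat variables.

Condition (G2) fails exactly in the following situation. Some component contains a cycle of positive weight, and either it contains a flat variable, or it has a production with one right-hand variable in the component and a flat variable accessible from the other. This is decidable.

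If (G2) holds, all pairs at a flat variable are flat, so their left words form an effectively context-free set. If this set has a nonempty word, let $r$ be the primitive root of that word. The left words commute if and only if the set is contained in $r^*$, which is decidable. The right words are treated in the same way. ∎

**Remark 4.5.** In Lemmas 4.3 and 4.4, the indices $i_j\in\{1,2\}$ give $2^n$ distinct words of length $O(n)$. Bounded languages have polynomial growth, so every bounded context-free subset of $D$ is thin.

## 5. Decision Problems

**Theorem 5.1.** *Let $K\subset D$ be a thin language, given by a context-free grammar.*

1. *Given a context-free language $L\subset D$, it is decidable whether $K\subset L$.*
2. *$K$ is balanced if and only if, for each $h$, its words of height at most $h$ form a regular set. This is decidable, and when it holds an automaton for $K$ can be computed.*
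3. *It is decidable whether $K$ is an XML-language.*

The language $L$ in the first assertion need not be thin. The proof separates the shape of a document from the lengths of its runs.

Fix $N\ge1$ and a neutral letter $\square$. A *template* is a well-formed word $t=x_0\square x_1\cdots\square x_N$, with $x_i\in T^*$, such that $x_0\cdots x_N$ has width at most $N^2+2N$. The set $\mathcal T_N$ of templates is balanced, since an automaton can count children up to this bound. For $\mathbf u\in(D^*)^N$ and $\mathbf n\in\mathbb N^N$, put
$$t[\mathbf u,\mathbf n]=x_0u_1^{n_1}x_1\cdots u_N^{n_N}x_N.$$

**Proposition 5.2.** *Given a context-free language $L\subset D$ and $\mathbf u\in(D^*)^N$, one can compute a partition of $\mathcal T_N$ into nonempty balanced languages $B_1,\dots,B_m$, and semilinear sets $P_1,\dots,P_m$, such that for $t\in B_j$,*
$$t[\mathbf u,\mathbf n]\in L\iff\mathbf n\in P_j.$$

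*Proof.* Let $Z=\{z_1,\dots,z_N\}$ be a set of new neutral letters. Let $L'$ consist of the words
$$x_0\square z_1^{n_1}x_1\cdots\square z_N^{n_N}x_N$$
such that $t=x_0\square\cdots\square x_N$ is a template and $t[\mathbf u,\mathbf n]\in L$.

Consider the morphism that fixes $T$, erases $\square$ and sends $z_i$ to $u_i$. The inverse image of $L$ is context-free and consists of well-formed words. The language $L'$ is its intersection with a balanced language. By Lemma 3.1 we can compute a grammar for $L'$, which we may assume nonempty.

*Every pair $(g,d)$ of this grammar satisfies $gd\in T^+$ or $gd\in Z^+$.* Indeed, $\square$ cannot be pumped. The occurrences of $z_i$ in a word of $L'$ are consecutive, so if $z_i$ occurs in $g$ then $g\in z_i^+$, and similarly for $d$. It remains to exclude that one of $g,d$ is in $Z^+$ and the other is a word $r\in T^+$. In that case $\|r\|=0$. By Lemma 3.2 the powers of $r$ have unbounded width. But they are factors of templates, a contradiction.

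Pairs at the same variable can be composed, so they are all over $T$ or all over $Z$.

Let $\pi$ erase the letters of $Z$, and let $\psi(w)\in\mathbb N^N$ count them. We claim that for each variable $X$ the set
$$\{(\pi(w),\psi(w))\mid w\in L(X)\}$$
is effectively a finite union of products $C\times P$, with $C$ context-free and $P$ semilinear.

This property holds for single letters and is preserved by union and product of languages. We use (1) and induction on the components. For an exit $Y\to\alpha$, the property holds for the language generated by $\alpha$. Let $C\times P$ be one of its products. The language
$$\Lambda=\{g\#d\mid X\Rightarrow^*gYd\}$$
is effectively context-free. By the observation following (1), it is contained in $T^*\#T^*$ or in $Z^*\#Z^*$, and we can test which. In the first case $C\times P$ contributes $C'\times P$, where $C'$ results from substituting $C$ for $\#$ in $\Lambda$. In the second it contributes $C\times(P+\psi(\Lambda))$. This proves the claim.

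Apply the claim to the axiom and discard empty products. Each remaining $C$ is contained in $\mathcal T_N$. It is effectively balanced by (F2): read $\square$ as an empty element with a new tag, and enclose each word in a new root.

Take for the $B_j$ the atoms of the Boolean algebra generated by these sets $C$ in $\mathcal T_N$. Take for $P_j$ the union of the sets $P$ over the products $C\times P$ with $B_j\subset C$. ∎

*Proof of Theorem 5.1.* Let $U_N$ be the finite set of tuples $\mathbf u\in(D^*)^N$ with all $|u_i|\le N$. Let $\Theta_N$ be the set of words $t[\mathbf u,\mathbf n]$ with $t\in\mathcal T_N$, $\mathbf u\in U_N$ and $\mathbf n\in\mathbb N^N$. It is effectively balanced. Since $K$ is thin, it is contained in some $\Theta_N$, and Lemma 3.1 lets us find such an $N$.

(1) For each $\mathbf u\in U_N$, Proposition 5.2 gives sets $(B_j,P_j)$ for $K$ and $(B'_k,P'_k)$ for $L$. Then $K\subset L$ if and only if, for each $\mathbf u$, we have $P_j\subset P'_k$ whenever $B_j\cap B'_k\ne\emptyset$. This is decidable.

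(2) If $K$ is balanced, its words of height at most $h$ are recognized with a bounded stack, so they form a regular set.

Suppose next that all these sets are regular. Fix $\mathbf u$ and $t\in B_j$. The words $t[\mathbf u,\mathbf n]$ have bounded height. Their membership in $K$ therefore depends only on the images of the $u_i^{n_i}$ in a finite monoid. So $P_j$ is recognizable.

Suppose finally that all the $P_j$ are recognizable, for all $\mathbf u\in U_N$. We have
$$K=\bigcup_{\mathbf u,\,j}\{t[\mathbf u,\mathbf n]\mid t\in B_j,\ \mathbf n\in P_j\}.$$
This is a finite union of languages obtained from some $B_j$ by substituting, for each $i$, a regular subset of $u_i^*$ for the $i$-th letter $\square$. So $K$ is effectively balanced.

The three conditions are thus equivalent, and the last is decidable by (F3).

(3) If $K$ is not balanced, or if its words have different roots, it is not an XML-language. Otherwise take an automaton for $K$. Draw an edge labelled $b$ from state $p$ to state $q$ if some Dyck prime beginning with $b$ leads from $p$ to $q$. Call $(p,q)$ admissible for $a$ if some accepting run begins the content of an $a$-element in $p$ and ends it in $q$. Both properties reduce to emptiness of context-free languages.

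The surface of $a$ is the set of labels of paths joining a pair admissible for $a$. The surfaces are therefore effectively regular. It remains to compare $K$ with their standard language, and both languages are balanced. ∎

## 6. Languages That Are Not Thin

We now show that Theorem 5.1 cannot be extended, even to the subsets of a single further XML-language.

**Theorem 6.1.** *Fix a context-free language $K\subset D$. Each of the following problems is decidable if and only if $K$ is thin.*

1. *Given a context-free $L\subset D$, is $K\subset L$?*
2. *(For $K$ balanced.) Given a context-free $L\subset T^*$, is $L=K$?*
3. *(For $K$ balanced.) Given a context-free $L\subset K$, is $L$ balanced?*
4. *(For $K$ an XML-language.) Given a context-free $L\subset K$, is $L$ an XML-language?*

One reduction serves for all four problems.

**Proposition 6.2.** *Let $K\subset D$ be context-free and not thin. From a deterministic two-counter machine $M$, started with empty counters, one can compute a context-free language $L_M\subset D$ with the following properties.*

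- *If $M$ does not halt, then $L_M=D$.*
- *If $M$ halts, then no balanced language $B$ satisfies $B\cap K=L_M\cap K$. In particular $K\not\subset L_M$.*

*Proof.* The statement is invariant under mirror, so by Theorem 4.1 we may assume that $K$ has a register.

We use the arithmetic coding of Minsky and Conway [13, 5]. Assign distinct primes $\pi_s\ge5$ to the states of $M$, and code the configuration $(s,m,n)$ by $\pi_s2^m3^n$. The residue of a code modulo $q=6\prod_s\pi_s$ determines the state and the results of the zero tests. So the successor of a non-halting code $i$ is $f(i)=r_{i\bmod q}\cdot i$, for suitable positive rationals $r_0,\dots,r_{q-1}$. Unused residues get the multiplier $1$. Let $H$ be the set of multiples of the prime of the halting state. We may assume that the initial code $i_0$ is not in $H$.

Keep in $\Gamma$ only the words $c$ whose length is $\lambda+\mu i$ for some $i\ge1$, and call $i$ the value $\nu(c)$. Let $\Gamma_0$, $\Gamma_H$ and $\Gamma_R$ be the sets of words of $\Gamma$ whose value is respectively $i_0$, in $H$, and outside $H$. These sets are regular. Put
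$$E_1=\{cc'\mid c\in\Gamma_R,\ c'\in\Gamma,\ \nu(c')\ne f(\nu(c))\},$$
$$E_2=\{cc'\mid c,c'\in\Gamma,\ \nu(c')\ne\nu(c)\}.$$
Each is a finite union of sets defined by regular conditions on $c$ and $c'$ and one linear disequality between $|c|$ and $|c'|$. So both are effectively context-free. Define
$$F=x\,\Gamma_0\,\Gamma_R^*\,\Gamma_H\,\Gamma\,\Gamma\,T^*,$$
$$L_M=D\cap\bigl((T^*\setminus F)\ \cup\ x\Gamma_R^*E_1T^*\ \cup\ x\Gamma_R^*\Gamma_HE_2T^*\bigr).$$

We check that $L_M$ is context-free. All words of $E_1\cup E_2$ have the same reduced form as a fixed word $e\in\Gamma^2$. For a regular set $Q$, the language $D^*\cap QE_kT^*$ is therefore obtained by substituting $E_k$ for $\#$ in
$$\{y\#y'\mid y\in Q,\ y'\in T^*,\ yey'\in D^*\}.$$
This last set is an inverse morphic image of $D^*$ intersected with a regular set, so it is context-free. Lemma 3.1 then allows us to intersect with $D$.

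Since $\Gamma$ is a prefix code, a word of $F$ has a unique factorization $xc_1\cdots c_ncc'y$ with $c_1,\dots,c_{n-1}\in\Gamma_R$, $c_n\in\Gamma_H$ and $c,c'\in\Gamma$. Moreover $\nu(c_1)=i_0$. A document lies outside $L_M$ exactly when it is in $F$ and
$$\nu(c_{j+1})=f(\nu(c_j))\quad(1\le j<n),\qquad \nu(c)=\nu(c').$$
The values of $c_1,\dots,c_n$ then form a halting computation. So $L_M=D$ if $M$ does not halt.

Suppose that $M$ halts, and let $\mathbf i$ be the sequence of codes of its computation. By (R1), the word $w(\mathbf i,j,k)$ of $K$ lies in $L_M$ if and only if $j\ne k$. For every $p$, the language $L_M$ thus separates $w(\mathbf i,p+1,p+1)$ from $w(\mathbf i,p+1,2p+1)$. By (R2), no balanced language agrees with $L_M$ on $K$. ∎

*Proof of Theorem 6.1.* Suppose that $K$ is thin. Its subsets are thin, so Theorem 5.1 solves problems 1, 3 and 4. For problem 2, test $L\subset D$ by (F1), then $L\subset K$ by Lemma 3.1, and then $K\subset L$ by Theorem 5.1.

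Suppose that $K$ is not thin. Then $K\subset L_M$ if and only if $M$ does not halt, so problem 1 is undecidable. If $K$ is balanced, then $K\cap L_M$ is effectively context-free by Lemma 3.1. It equals $K$ when $M$ does not halt, and it is not balanced when $M$ halts. So problems 2, 3 and 4 are undecidable. ∎

## 7. Thin Surfaces

Fix a family $\mathcal S$ of regular surfaces and a root tag, with nonempty standard language $K$. As in [2], we assume that the family is reduced, which means that every tag occurs in $K$. Let $F_a$ be the set of words occurring as $a$-elements in $K$. In a word of $K$, any $a$-element can be replaced by any word of $F_a$.

A tag $a$ is *rigid* if $F_a$ is a singleton. It is *anchored* if there is only one pair of words $(x,y)$ with $xF_ay\subset K$. A tag $b$ *leads to* $a$ if the letter $a$ occurs in some word of $F_b$. In particular, $a$ leads to itself. Let $R$ be the set of rigid tags, and put
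$$S'_a=\begin{cases}S_a\setminus R^*&\text{if $a$ is anchored,}\\ S_a&\text{otherwise.}\end{cases}$$

Each of the following conditions is required of every tag $a$ whose surface is infinite.

**(S1)** The number of pairwise disjoint $a$-elements in a word of $K$ is bounded.

**(S2)** Only finitely many words of $S_a$ contain a tag leading to $a$.

**(S3)** The number of occurrences of non-rigid tags in a word of $S_a$ is bounded.

**(S4)** $S_a$ is a bounded language.

**(S4′)** $S'_a$ is a bounded language.

**Theorem 7.1.**

1. *There is an algorithm deciding whether a given context-free language in $\mathcal L(\mathcal S)$ is an XML-language if and only if (S1), (S2), (S3) and (S4′) hold.*
2. *There is an algorithm deciding whether an arbitrary context-free language is an XML-language belonging to $\mathcal L(\mathcal S)$ if and only if (S1), (S2), (S3) and (S4) hold.*

*Both sets of conditions are decidable from $\mathcal S$.*

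For finite surfaces the conditions are vacuous. We give three more examples before the proof.

**Example 7.2.** Take the root $a$ and $S_b=\{\varepsilon\}$. The two kinds of sections in the introduction are $S_a=b^*\cup\{a\}$ and $S_a=b^*\{\varepsilon,a\}$. The first satisfies all the conditions, and the second violates (S2).

In the second case all surfaces are bounded. So are all regular subsets of $K$, since they have bounded height. Yet it is undecidable whether a context-free language known to have these surfaces is an XML-language.

**Example 7.3.** Over a single tag, every infinite surface violates (S2). In this case the finite surfaces are exactly the decidable ones.

**Example 7.4.** Take the root $r$, with $S_r=\{b,c\}^*$ and $S_b=S_c=\{\varepsilon\}$. Then (S4′) holds and (S4) fails. Here $K$ is the only member of $\mathcal L(\mathcal S)$, so the first problem is trivial, while the second is undecidable.

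For each tag $a$, choose $e(a)\in F_a$ and words $x_a,y_a$ with $x_aF_ay_a\subset K$. Extend $e$ to a morphism on $A^*$. For $\tau\in S_a$, define the *canonical* document
$$\kappa(a,\tau)=x_a\,a\,e(\tau)\,\bar a\,y_a.$$
Let $K_c$ be the set of canonical documents. Let $K_f$ be the set of those $\kappa(a,\tau)$ with $a$ anchored and $\tau\in R^*$. Both are regular subsets of $K$, and the surfaces of $K_c$ are exactly $\mathcal S$.

If $a$ is anchored and $\tau\in S_a\cap R^*$, then $\kappa(a,\tau)$ is the only word of $K$ having an $a$-element with trace $\tau$. Hence
$$K_f\subset L\subset K\qquad\text{for every }L\in\mathcal L(\mathcal S).\tag{3}$$

**Lemma 7.5.** *If (S1)–(S3) and (S4′) hold, then $K\setminus K_f$ is thin. If (S1)–(S4) hold, then $K$ is thin.*

*Proof.* Let $\ell$ exceed the lengths of all words in finite surfaces and of the finitely many words in (S2). Call an element *wide* if it has at least $\ell$ children. A wide $a$-element has $S_a$ infinite and contains no other $a$-element. By (S1), the number of wide elements in a word of $K$ is bounded.

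In a word of $K\setminus K_f$, the trace of an $a$-element lies in $S'_a$. By (S4′) and (F4), the trace of a wide element thus belongs to one of finitely many sets $y_0t_1^*y_1\cdots t_k^*y_k\subset S_a$. By (S3), each $t_i$ is in $R^*$. The children corresponding to a factor $t_i^n$ therefore spell $e(t_i)^n$, and we take these factors as runs.

The surface of a rigid tag is a single word of $R^*$, so a run contains no wide element. Hence the runs are pairwise disjoint. Their number is bounded, and deleting them leaves a document of bounded width. So $K\setminus K_f$ is thin.

With (S4), the same argument applies to every word of $K$. ∎

**Lemma 7.6.** *If one of (S1), (S2), (S3), (S4′) fails, then $K\setminus K_c$ is not thin. If (S4) fails, then $K$ is not thin.*

*Proof.* Let $\ell$ exceed all the numbers $|e(a)|$ and $|x_ay_a|+1$. In $\kappa(a,\tau)$, only the displayed $a$-element can have more than $\ell$ children. Consequently:

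(∗) If $|\tau|>\ell$, a document other than $\kappa(a,\tau)$ that has an $a$-element with trace $\tau$ is not canonical.

Suppose that (S1) fails. Take a word with many disjoint $a$-elements, and replace each by one with a long trace. Suppose that (S2) fails. Then there are $a$-elements with arbitrarily long traces that contain another $a$-element, and we can nest many copies of one of them. In both cases we get words of $K$ with arbitrarily many elements having arbitrarily many children. They are not canonical, so $K\setminus K_c$ violates (T2).

Suppose that (S3) fails. By pumping, $S_a$ contains a set $yt^*y'$ where $t$ contains a non-rigid tag $b$. Mark one occurrence of $b$ in $t$, and choose $e'\in F_b$ different from $e(b)$. In $\kappa(a,yt^ny')$, replace $e(b)$ by $e'$ at any nonempty subset of the $n$ marked places. This gives $2^n-1$ distinct words of $K$, of length $O(n)$ and of bounded height. For $n>\ell$ they are not canonical, by (∗). So $K\setminus K_c$ violates (T1).

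Suppose that (S4′) fails. By (F4), $S'_a$ contains $y\{t_1,t_2\}^*y'$ with $t_1\ne t_2$ of equal length. For $n>\ell$, consider the $2^n$ traces $\tau\in y\{t_1,t_2\}^ny'$.

- If $a$ is anchored, each $\tau$ contains a non-rigid tag $b$. In $\kappa(a,\tau)$, replace one corresponding child by a fixed word of $F_b$ other than $e(b)$.
- If $a$ is not anchored, put $ae(\tau)\bar a$ into a fixed context other than $(x_a,y_a)$. The result differs from $\kappa(a,\tau)$, which would otherwise have two elements with more than $\ell$ children.

In either case we get $2^n$ distinct words of $K$, of length $O(n)$ and of bounded height. By (∗) none is canonical, so $K\setminus K_c$ violates (T1).

Finally, suppose that (S4) fails. By (F4), the words $\kappa(a,\tau)$ themselves show that $K$ violates (T1). ∎

*Proof of Theorem 7.1.* We have $K\setminus K_c\subset K\setminus K_f\subset K$, and these three languages are effectively balanced. By the two lemmas, the conditions of the first assertion hold exactly when $K\setminus K_c$ is thin, and those of the second hold exactly when $K$ is thin. By Theorem 4.1, both sets of conditions are decidable.

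The problem in the second assertion is whether $L=K$. It is settled by Theorem 6.1.

For the first assertion, suppose that the conditions hold. By (3), a language $L\in\mathcal L(\mathcal S)$ is an XML-language if and only if $K\setminus K_f\subset L$. Since $K\setminus K_f$ is thin, Theorem 5.1 decides this.

Suppose that they fail. Apply Proposition 6.2 to $K'=K\setminus K_c$, and put
$$L=K_c\cup(K\cap L_M).$$
This language is effectively context-free. It belongs to $\mathcal L(\mathcal S)$ because $K_c\subset L\subset K$. If $M$ does not halt, then $L=K$. If $M$ halts, then $L\cap K'=L_M\cap K'$ shows that $L$ is not balanced, so it is not an XML-language. The problem is therefore undecidable. ∎

## 8. Historical Note

**Parenthesis languages.** Knuth [10] decided whether a context-free language is a parenthesis language. Berstel and Boasson adapted this to XML-languages with finite surfaces [2] and to balanced grammars [3]. Surfaces, width, and flat and lifting pairs come from their work. Theorem 5.1 combines Knuth's theorem with the semilinear methods of Ginsburg and Spanier [6, 7]. Proposition 5.2 is what allows the two to be applied separately.

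**XML-languages.** Bertoni, Choffrut and Palano [4] showed that being an XML-language is decidable for deterministic context-free languages, and undecidable for context-free languages over one pair of tags. Example 7.3 refines the second result. Minamide and Tozawa [12] decided inclusion of a context-free language *in* an XML-language or a regular hedge language. Theorem 6.1 settles the opposite inclusion for grammars that generate documents. Martens, Neven, Schwentick and Bex [11] determined the complexity of deciding whether a regular tree language has a document type definition. That problem is the last step in our proof of Theorem 5.1.

**Equality with a fixed language.** Hopcroft [9] proved that equality with a fixed regular language is decidable exactly when that language is bounded. Undecidability follows for every context-free language with an unbounded regular subset. Example 7.2 shows that it also occurs without one. Our reduction uses the method of invalid computations [8], carried out inside a register.

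**What remains.** Theorem 6.1 does not classify the equality problem for context-free languages that are not balanced. Nor do we decide whether an arbitrary unambiguous grammar generates an XML-language. That question contains the regularity problem for unambiguous grammars, which to our knowledge is open.
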